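# A two-point proof of Filip's formula for the top Lyapunov exponent of a K3 variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filip proved that the top Lyapunov exponent of a variation of Hodge structure of K3 type over a hyperbolic curve is a normalized degree of the Hodge line bundle. We give a short proof. The normalized Hermitian pairing of the periods at two points equals the norm of parallel transport between them, up to a factor of at most 4. The Laplacian of its logarithm is the curvature of the Hodge line bundle, so Green's formula gives the result. We also prove the upper bound, describe its equality case, and determine exactly when the top exponent is simple.

## 1. Introduction

### Setting

Let $C$ be a compact Riemann surface and $S\subset C$ a finite set such that $X=C\setminus S=\Gamma\backslash\mathbb D$ is hyperbolic. We use the metric of curvature $-1$, with distance $d$, Laplacian $\Delta$ and area form $dA$. The area of $X$ is $2\pi\deg K_C(\log S)$.

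Let $H$ be a polarized integral variation of Hodge structure on $X$ with Hodge numbers $(1,n,1)$. Adding a constant summand of type $(1,1)$ only adds zero exponents, so we assume $n\ge2$.

On $\mathbb D$ the local system becomes a fixed real vector space $V$, with a bilinear form $(\ ,\ )$ of signature $(2,n)$ preserved by the monodromy $\rho$. The bundle $H^{2,0}$ is spanned by a holomorphic map $z\mapsto\omega_z\in V_{\mathbb C}$ with
$$(\omega_z,\omega_z)=0,\qquad h(z):=(\omega_z,\bar\omega_z)>0 .$$
Let $P_z$ be the positive definite plane with oriented basis $\operatorname{Re}\omega_z,\operatorname{Im}\omega_z$. The Hodge norm $\|\cdot\|_z$ is obtained by changing the sign of the form on the negative definite space $P_z^\perp$.

The Lyapunov exponents are the almost everywhere limits $\lambda_i=\lim \frac1t\log\sigma_i(t)$. Here $\sigma_1(t)\ge\sigma_2(t)\ge\cdots$ are the singular values, in the Hodge norm, of parallel transport along a geodesic of length $t$. The limits exist and are constant by Oseledets' theorem and the ergodicity of the geodesic flow. Lemma 2 below supplies the integrability hypothesis.

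If the local monodromies are unipotent, $\deg H^{2,0}$ is the degree of the canonical extension of $H^{2,0}$ to $C$. In general it is the parabolic degree: pass to a finite unramified cover of $X$ on which they are unipotent, and divide by the degree of the cover.

**Theorem.**

1. *The spectrum is $\lambda_1\ge\lambda_2\ge0\ge\dots\ge0\ge-\lambda_2\ge-\lambda_1$, with $n-2$ displayed zeros, and*
$$\lambda_1=\frac{\deg H^{2,0}}{\deg K_C(\log S)}\in\mathbb Q .$$
2. *We have $\lambda_1+\lambda_2\le1$. In particular $\lambda_1\le1$.*
3. *We have $\lambda_1=1$ if and only if the planes $P_z$ span a subspace $T$ of signature $(2,1)$ and the period map is an isomorphism of $\mathbb D$ onto a component of the period domain of $T$. In that case $\Gamma$ is arithmetic. If also $S\neq\emptyset$, then $T$ is rational, and on a finite cover it is the transcendental part of the Kummer family of $E\times E$, for a modular family $E$ of elliptic curves.*
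4. *We have $\lambda_1>\lambda_2$ if and only if $(\omega_x,\omega_z)\ne0$ for some $x,z\in\mathbb D$. This holds, for example, if $H_{\mathbb C}$ is irreducible.*

This is the main theorem of Filip [Fi, Theorems 1.1 and 4.1, §5.4]. Three points in the December 2014 text need comment.

* **Normalization.** For curvature $-k^2$, all exponents are multiplied by $k$. The factor $\frac12$ and the bound $\frac12$ printed in [Fi] are those of $k=\frac12$, although curvature $-1$ is announced there. The symmetric square of the uniformizing variation shows that the constant for $k=1$ is $1$: its degree ratio is $1$ and its singular values are $e^t,1,e^{-t}$. This agrees with [Co, Theorem 5.9], where $k=2$.
* **The gap.** The inequality $\lambda_1>\lambda_2$ is stated there for all non-isotrivial variations. It fails for $H^1(E)\otimes H^1(E_0)$, with $E$ a varying and $E_0$ a constant elliptic curve, because this local system is two copies of $H^1(E)$. Part 4 gives the exact condition.
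* **Zero exponents.** The number $n-2$ counts only the displayed zeros. The exponent $\lambda_2$ can vanish too, as in the Dwork family in [Fi].

### Previous proofs

Filip gave two proofs of the formula. The first uses the Kuga–Satake construction in families and the weights of spin representations to reduce to the weight one formula of Kontsevich and Forni [Ko, Fo, EKZ]. The second first obtains $\lambda_1>\lambda_2$ from other work, and then applies Green's formula to the norm of a typical flat isotropic vector. The upper bound and its equality case are quoted from the Arakelov inequality and from Sun–Tan–Zuo [STZ].

Eskin–Kontsevich–Möller–Zorich [EKMZ] proved the inequality "$\ge$" for general flat bundles. Costantini [Co, Theorem 5.9] refined their method and reproved the formula, also for real variations, by finding a flat hyperplane that avoids the Hodge line and realizes the top exponent. Daniel–Deroin [DD] gave a proof for Brownian motion on a compact base, using harmonic measures on the bundle of isotropic lines. Yu–Zhang [YZ] recently extended the harmonic measure method to punctured curves.

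### What is new

The earlier direct proofs follow a flat vector, or a measure on flat vectors, and must show that it realizes the top exponent. We remove this step by computing the operator norm itself, up to a bounded factor. The tool is
$$\kappa(x,z)=\frac{|(\omega_z,\bar\omega_x)|}{\sqrt{h(x)h(z)}} .$$
The proof needs no spectral gap, Oseledets subspaces, irreducibility, harmonic measures or weight one formula. It also gives an exact identity at every finite time, equation (5).

The function $2\log\kappa$ is Calabi's diastasis [Ca] of the period domain. The use of Green's formula goes back to [Ko, Fo]. Lemmas 1 and 2 are explicit forms of the classical Cartan decomposition and Schwarz lemma for this domain.

Section 2 is the whole proof of parts 1 and 2, given the standard Chern–Weil formula for the Hodge metric. For completeness, Section 3 proves that formula too. Sections 4 and 5 prove parts 3 and 4. Section 5 quotes Deligne's semisimplicity theorem, which is not used elsewhere.

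## 2. The formula and the bound

**Lemma 1.** *For $x,z\in\mathbb D$, the singular values of the identity map $(V,\|\cdot\|_x)\to(V,\|\cdot\|_z)$ are $e^{\pm a},e^{\pm b},1,\dots,1$ for some $a\ge b\ge0$, and*
$$\kappa(x,z)=\frac{\cosh a+\cosh b}2,\qquad \frac{|(\omega_z,\omega_x)|}{\sqrt{h(x)h(z)}}=\frac{\cosh a-\cosh b}2. \tag{1}$$

*Proof.* The orthogonal projection $P_z\to P_x$ is injective, since $P_x^\perp$ is negative definite. By continuity in $z$, it preserves orientation. Its singular value decomposition gives oriented orthonormal bases $p_1,p_2$ of $P_x$ and $p_1',p_2'$ of $P_z$ such that $p'_j$ projects to a positive multiple of $p_j$. Since the $p_j'$ are orthonormal, we can write
$$p_1'=\cosh a\;p_1+\sinh a\;m_1,\qquad p_2'=\cosh b\;p_2+\sinh b\;m_2,$$
with $a\ge b\ge0$, $m_j\in P_x^\perp$ and $(m_j,m_k)=-\delta_{jk}$. The vectors $\omega_x$ and $\omega_z$ are multiples of $p_1+ip_2$ and $p_1'+ip_2'$. This gives (1).

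Let $g$ multiply $p_1\pm m_1$ by $e^{\pm a}$ and $p_2\pm m_2$ by $e^{\pm b}$, and fix the orthogonal complement of these four vectors. Then $g$ preserves the form and maps $P_x$ to $P_z$, so $\|v\|_z=\|g^{-1}v\|_x$. Since $g$ is diagonal in a $\|\cdot\|_x$-orthogonal basis, the singular values are as stated. ∎

Let $U\subset V$ be a plane on which the form is positive semidefinite, with basis $u_1,u_2$. No nonzero vector of $U$ is orthogonal to any $\omega_y$, because $P_y^\perp$ is negative definite. Hence
$$\tau(y)=\frac{(u_2,\omega_y)}{(u_1,\omega_y)} \tag{2}$$
is holomorphic and never real. So it maps $\mathbb D$ to the upper or the lower half-plane.

**Lemma 2.** *In Lemma 1, $a+b\le d(x,z)$.*

*Proof.* The vectors $u_1=p_1+m_1$ and $u_2=p_2-m_2$ span an isotropic plane. For this basis, $\tau(x)=i$ and $\tau(z)=ie^{a+b}$. Apply the Schwarz–Pick lemma. ∎

For a $\Gamma$-invariant function $F(x,z)$, let $\langle F\rangle_t$ denote its average over the endpoints $(x,z)$ of geodesics of length $t$, with respect to the Liouville probability measure on $T^1X$. The two lemmas give the shape of the spectrum and part 2. By dominated convergence they also give
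$$\lambda_1=\lim_{t\to\infty}\frac{\langle a\rangle_t}t,\qquad \lambda_2=\lim_{t\to\infty}\frac{\langle b\rangle_t}t .$$

If $F$ is smooth, $F(x,x)=0$ and $\Delta_zF\ge0$, then Green's formula reads
$$\langle F\rangle_t=\int_0^t\frac{1}{\sinh r}\int_0^r\langle\Delta_zF\rangle_s\,\sinh s\;ds\,dr. \tag{3}$$
Indeed, for fixed $x$, the mean $\mu(r)$ of $F(x,\cdot)$ on the circle of radius $r$ about $x$ is such that $(\mu'\sinh r)'/\sinh r$ is the mean of $\Delta_zF$ on that circle. Integrate twice, and average over $x\in X$ by Tonelli's theorem.

**Proof of the formula.** Let $\Phi=-\frac12\Delta\log h$. This function descends to $X$, and $\frac1{2\pi}\Phi\,dA$ is the Chern form of $H^{2,0}$. By the Chern–Weil formula (see Section 3 for the cusps), its mean is
$$\delta:=\frac1{\operatorname{area}X}\int_X\Phi\,dA=\frac{\deg H^{2,0}}{\deg K_C(\log S)} . \tag{4}$$

The function $z\mapsto(\omega_z,\bar\omega_x)$ is holomorphic, and by (1) it has no zeros. Therefore
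$$\Delta_z\log\kappa(x,z)=\Phi(z).$$
Also $\Phi(x)\ge0$, because $\log\kappa(x,\cdot)$ attains its minimum $0$ at $x$. The geodesic flow preserves Liouville measure, so $\langle\Phi(z)\rangle_s=\delta$ for every $s$. Thus (3), with $F=\log\kappa$, gives
$$\boxed{\ \Big\langle\log\frac{\cosh a+\cosh b}2\Big\rangle_t=\delta\,\log\frac{\cosh t+1}2\quad\text{for all }t\ge0.\ } \tag{5}$$
The function being averaged lies between $a-\log4$ and $a$. Dividing by $t$ and letting $t\to\infty$ gives $\lambda_1=\delta$. ∎

## 3. The Chern–Weil formula at the cusps

We verify that $\int_X\Phi\,dA=2\pi\deg H^{2,0}$ when $S\neq\emptyset$. This is a special case of results of Borel, Schmid [Sc] and Mumford [Mu]. Here it follows from Lemma 2.

At a cusp, use the upper half-plane coordinate $w$ in which the stabilizer is generated by $w\mapsto w+1$. Put $q=e^{2\pi iw}$, and let $M$ be the local monodromy.

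*Reduction to unipotent monodromy.* By Lemma 2, $\|M^{\pm1}\|_w\le e^{d(w,w+1)}$, and this tends to $1$ as $\operatorname{Im}w\to\infty$. So the eigenvalues of the integer matrix $M$ have modulus $1$. Pass to the finite cover on which $\rho$ is trivial modulo $3$. For each eigenvalue $\zeta$ of a local monodromy there, $(\zeta-1)/3$ is an algebraic integer whose conjugates all have modulus less than $1$. Hence $\zeta=1$. We may therefore assume that $M=e^N$ with $N$ nilpotent.

*A local generator.* The map $M$ fixes a real isotropic vector $v\ne0$. If $N\ne0$, take $v$ in the image of the last nonzero power of $N$; it is isotropic because $N$ is skew. If $N=0$, take any isotropic $v$.

Since $(v,\omega_w)\neq0$, we can normalize $\omega$ by $(v,\omega_w)=1$. Then $\omega_{w+1}=M\omega_w$, so $\omega$ is a single-valued section of $H^{2,0}$ near the cusp. As $v$ is isotropic,
$$\|v\|_w^2=4|(v,\omega_w)|^2/h(w)=4/h(w).$$
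By Lemma 2, $\frac12\log h$ is therefore $1$-Lipschitz.

The vector $\psi=e^{-wN}\omega_w$ is a holomorphic function of $q\ne0$. On the strip $0\le\operatorname{Re}w\le1$, $\operatorname{Im}w\geq1$, we have $d(i,w)\le1+\log\operatorname{Im}w$. Lemma 2 and the Lipschitz bound then show that $\|\psi\|_i$ and its reciprocal grow at most polynomially in $\operatorname{Im}w=-\frac1{2\pi}\log|q|$. So $\psi$ extends holomorphically to $q=0$, with $\psi(0)\ne0$. This says that $\omega$ generates the canonical extension of $H^{2,0}$.

*The degree.* Choose a smooth metric $h_0$ on this extension for which these generators have norm $1$ near $S$. Its Chern form has integral $\deg H^{2,0}$. Cut off the cusps along short horocycles. By Stokes' theorem, the integrals of the Chern forms of $h$ and $h_0$ over the remaining surface differ by $\frac1{2\pi}$ times the flux of $\nabla\frac12\log h$ through the horocycles. That flux is bounded by their total length, which tends to $0$. This proves (4), and with it the rationality of $\delta$. ∎

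## 4. The case of equality

We have
$$\cosh a+\cosh b\le1+\cosh(a+b)\le1+\cosh d(x,z),$$
and the first inequality is strict unless $b=0$. Suppose $\lambda_1=1$. Then (5) and continuity force $b=0$ and $a=d(x,z)$ for all $x,z$.

Fix $x\ne z$ and let $T=\operatorname{span}(p_1,p_2,m_1)$. Since $b=0$, we may take for $m_2$ any vector of $T^\perp$ with $(m_2,m_2)=-1$. Equality holds in the Schwarz–Pick lemma. So the map $\tau$ in Lemma 2 is the unique isomorphism from $\mathbb D$ to the upper half-plane with $\tau(x)=i$ and $\tau(z)=ie^a$.

In particular $\tau$ does not change when $m_2$ is replaced by $-m_2$. Hence $(m_2,\omega_y)=0$ for all $y$ and all such $m_2$, that is, $\omega_y\in T_{\mathbb C}$. Solving $(\omega,\omega)=0$ gives, up to scale,
$$\omega=\tfrac12(1-\tau^2)\,p_1+\tau\,p_2-\tfrac12(1+\tau^2)\,m_1,\qquad h=2(\operatorname{Im}\tau)^2 .$$
This is the standard parametrization of a component of the period domain of $T$, as claimed. Conversely, for such a period map $\Phi=-\Delta\log\operatorname{Im}\tau=1$, so $\lambda_1=1$.

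*Arithmeticity.* The space $T$ is spanned by the $P_y$, so it is invariant. Up to sign, $\Gamma$ acts on it through $\mathrm{PSL}_2(\mathbb R)\cong\mathrm{SO}^0(T)$. The Zariski closure $G$ of $\rho(\Gamma)$ is defined over $\mathbb Q$ and lies in $\mathrm O(T)\times\mathrm O(T^\perp)$, whose second factor is compact. So $G(\mathbb R)\to\mathrm O(T)$ is proper, and its image contains $\mathrm{SO}^0(T)$ by Borel density. The image of $G(\mathbb Z)$ is discrete and contains the lattice $\rho(\Gamma)|_T$, necessarily with finite index. Thus $\Gamma$ is arithmetic.

*Kummer families.* Suppose $S\ne\emptyset$, and pass to a cover with a unipotent local monodromy $e^N$. Then $N$ vanishes on the definite space $T^\perp$. On $T$ it generates a parabolic subgroup, so $\operatorname{im}N^2$ is a rational isotropic line in $T$. The $\Gamma$-translates of this line span $T$, so $T$ is rational.

An isotropic rational ternary form is similar to the discriminant form on $\operatorname{Sym}^2\mathbb Q^2$. Since $\Gamma$ has finite covolume and preserves a lattice in this space, it is commensurable with $\mathrm{PSL}_2(\mathbb Z)$. So on a finite cover, $T$ is the rational variation $\operatorname{Sym}^2H^1(E)$, where $E$ is the universal elliptic curve for a finite index subgroup of $\mathrm{SL}_2(\mathbb Z)$. This is the transcendental part of the Kummer family of $E\times E$. ∎

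## 5. The spectral gap

If $(\omega_x,\omega_z)$ vanishes identically, then $a=b$ by (1), and so $\lambda_1=\lambda_2$. Assume from now on that it does not. Let $W\subset V_{\mathbb C}$ be the span of all the $\omega_z$.

**Step 1: $W$ is real and nondegenerate.** We use Deligne's theorem [De, 1.12–1.13]: a polarizable complex variation of Hodge structure on a smooth quasi-projective variety is a direct sum of subvariations whose local systems are irreducible.

One summand contains the line bundle $H^{2,0}$, so it equals $W$. If $W$ had no $(0,2)$ part, it would be orthogonal to every $\omega_z$, contrary to our assumption. Hence $W$ contains every $\bar\omega_z$, and $W=T_{\mathbb C}$ for a real subspace $T$. The form is nondegenerate on $T=P_z\oplus(T\cap P_z^\perp)$.

**Step 2: a uniform lower bound.** Let $\mathcal K$ be the compact, $\Gamma$-invariant set of positive semidefinite planes in $T$. For $U\in\mathcal K$, let $J_U$ be the Jacobian of the map (2) with respect to the hyperbolic area forms. It does not depend on the basis of $U$, and $J_U(y)$ is continuous in $(U,y)$.

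The map (2) is not constant, since $\tau\equiv c$ would make the nonzero vector $u_2-cu_1\in W$ orthogonal to $W$. So
$$\varepsilon(y)=\min_{U\in\mathcal K}\ \frac1{\operatorname{area}B(y,1)}\int_{B(y,1)}J_U\,dA$$
is a positive continuous function on $X$. It is at most $1$ by Schwarz–Pick. Let $\bar\varepsilon>0$ be its mean.

**Step 3: Green's formula again.** The function
$$f_x(z)=\frac{(\omega_z,\omega_x)}{(\omega_z,\bar\omega_x)}$$
is the Cayley transform $(1+i\tau)/(1-i\tau)$ of the map (2) for the basis $\operatorname{Re}\omega_x,\operatorname{Im}\omega_x$ of $P_x$. Hence the invariant function $F(x,z)=-\log(1-|f_x(z)|^2)$ satisfies $F(x,x)=0$ and $\Delta_zF=J_{P_x}(z)$. By (1),
$$F=\log\frac{(\cosh a+\cosh b)^2}{4\cosh a\cosh b}\le\log\frac{\cosh a}{\cosh b}\le a-b .$$

For $r\ge1$, Fubini's theorem gives
$$\int_{B(x,r)}J_{P_x}\,dA\ \ge\int_{B(x,r-1)}\varepsilon\,dA .$$
Average over $x\in X$ in polar coordinates, using $\langle\varepsilon(z)\rangle_s=\bar\varepsilon$. This gives
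$$\int_0^r\langle\Delta_zF\rangle_s\sinh s\,ds\ \ge\ \bar\varepsilon\,(\cosh(r-1)-1).$$
Since $(\cosh(r-1)-1)/\sinh r\to1/e$, formula (3) yields
$$\lambda_1-\lambda_2\ \ge\ \liminf_{t\to\infty}\frac{\langle F\rangle_t}t\ \ge\ \frac{\bar\varepsilon}e\ >\ 0 .$$
This proves part 4 and completes the proof of the theorem. ∎
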